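# Anything Goes in Non-Bayesian Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent with a misspecified model can predict better than a Bayesian by underreacting to news. We show what this costs. For every fixed degree of underreaction, and with exogenous i.i.d. data, beliefs can approximately follow any prescribed differential equation, on an open set of learning problems. More generally, no rule in a broad class of time-invariant updating rules both outperforms Bayes' rule in some problem and washes out priors in every problem.

## 1 Introduction

The theory of learning with a wrong model rests on the theorem of Berk (1966). A Bayesian who observes i.i.d. data ends up forecasting with the candidate process that fits best, whatever her prior. Bervoets, Faure and Renou (2025), henceforth BFR, show that she can do better by not being Bayesian. Their agent is *conservative*: she moves only a fraction $\gamma$ of the way from her current belief to its Bayesian update. If $\gamma$ vanishes over time at a suitable rate, her forecasts converge to the best *mixture* of the candidates, again whatever her prior.

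The classical conservative agent of Phillips and Edwards (1966) has a fixed $\gamma$. In the long run she too predicts at least as well as a Bayesian, and often better (Massari, 2026). But where do her beliefs go? This has been answered when the model is correct, when there are two candidates, and in the limit $\gamma\to0$. None of these answers involves the prior, which suggests that some version of Berk's theorem holds in general.

We show that none does. Fix any $\gamma\in(0,1)$ and any differential equation. Our main result, Theorem 1, constructs an open set of finite learning problems in which the agent's beliefs follow that equation forever, in logarithmic time and to any prescribed accuracy. Two agents with the same model and the same data can therefore become certain of incompatible hypotheses. Which hypothesis an agent adopts can be a matter of luck. Beliefs can also cycle so persistently that their time averages do not converge.

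The loss of Berk's theorem is not peculiar to conservatism. Theorem 3 covers all continuous rules that ignore the date, treat candidates only through their likelihoods, and favor the likelier ones. If such a rule outperforms Bayes' rule in even one problem, then in some other problem it leaves agents with different priors in lasting disagreement. The vanishing weights of BFR achieve both accuracy and agreement, and the theorem shows that their dependence on the date is essential.

The intuition comes from the odds between two candidates. After observing $x$, a conservative agent whose forecast is $p$ multiplies these odds by
$$\frac{(1-\gamma)p(x)+\gamma p_\theta(x)}{(1-\gamma)p(x)+\gamma p_{\theta'}(x)}.$$
For a Bayesian, the forecast drops out. For a conservative agent, what she already believes determines how much each observation counts. This feedback is known to protect unpopular candidates, which is why she ends up with a mixture. We show that it can also be self-reinforcing, and that it is rich enough to encode any finite symmetric game (Theorem 2).

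The closest papers are BFR and Massari (2026), which establish the benefits of underreaction. In spirit, Theorem 1 follows Smale (1976) and Andrade, Frongillo and Piliouras (2021), who obtain arbitrary dynamics from competing species and from learning in games. Here there is one agent, who takes no actions. Section 5 discusses the literature further.

## 2 The Problem

A *problem* consists of finite sets $X$ and $\Theta$, a true distribution $p^*\in\Delta(X)$, and candidates $p_\theta\in\Delta(X)$, $\theta\in\Theta$. All these distributions have full support. For given $X$ and $\Theta$, problems carry the Euclidean topology. The observations $x_1,x_2,\dots$ are i.i.d. with law $p^*$.

A belief $q\in\Delta(\Theta)$ yields the forecast $p_q=\sum_\theta q(\theta)p_\theta$, whose accuracy is
$$V(q)=\sum_xp^*(x)\log p_q(x).$$
Priors always have full support. Given $\gamma\in(0,1)$, the agent puts weight $1-\gamma$ on her current belief and weight $\gamma$ on its Bayesian update:
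$$q_{n+1}(\theta)=q_n(\theta)\,\phi_\theta(q_n,x_{n+1}),\qquad \phi_\theta(q,x)=1-\gamma+\gamma\frac{p_\theta(x)}{p_q(x)}.\tag{C-Bay}$$
Her occupation measure is $\frac1n\sum_{t<n}\delta_{q_t}$.

There are two benchmarks. With $\gamma=1$, beliefs concentrate on the maximizers of $\theta\mapsto V(\delta_\theta)$. With the vanishing weights of BFR, they approach the maximizers of $V$ on $\Delta(\Theta)$.

## 3 Constant Underreaction and Learning

Let $f$ be a Lipschitz vector field on $\mathbb R^d$ with compact support, and let $\Psi$ be its flow. Attach to each candidate a point $\xi(\theta)\in\mathbb R^d$, and let $w_n=\sum_\theta q_n(\theta)\xi(\theta)$ be the agent's current estimate of $\xi$.

**Definition 1.** Given $\varepsilon,T>0$, beliefs *shadow $f$ from $y$* if there are a date $n_0$ and a number $N\ge1/\varepsilon$ such that, with the clock $\sigma_n=\log(1+(n-n_0)/N)$:

1. $|w_{n_0}-y|\le\varepsilon$;
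2. $|w_{n'}-\Psi_{\sigma_{n'}-\sigma_n}(w_n)|\le\varepsilon$ whenever $n'\ge n\ge n_0$ and $\sigma_{n'}-\sigma_n\le T$;
3. $q_n(\{\theta:|\xi(\theta)-w_n|>\varepsilon\})\to0$.

In words, the agent becomes sure that her estimate is nearly right, while the estimate keeps moving along the flow. The second condition applies to all time windows, over an infinite horizon.

**Theorem 1.** *Fix $\gamma\in(0,1)$, $f$, and $\varepsilon,T>0$. There are finite sets $X$ and $\Theta$, a map $\xi:\Theta\to\mathbb R^d$, and a non-empty open set of problems, in each of which the following hold.*

*(i) From every prior, with probability one, beliefs shadow $f$ from some point.*

*(ii) From every prior, and for every $y$ in the support of $f$, beliefs shadow $f$ from $y$ with positive probability.*

*(iii) For every such $y$ and every $\chi>0$, this probability is at least $1-\chi$ for some prior.*

The construction has $|X|\ge|\Theta|$. After shrinking the open set, we may therefore assume that the vectors $p_\theta$ are linearly independent and that one candidate fits strictly best. Then $w_n$ is the agent's *forecast* of a fixed function of the next observation. In these same problems, both benchmarks converge to a single belief that does not depend on the prior.

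Two special cases deserve separate statements.

**Corollary 1 (luck and polarization).** *For every $\gamma\in(0,1)$, there are a partition $\Theta=\Theta_1\cup\Theta_2$ and a non-empty open set of problems with the following properties. From every prior, each of the events $q_n(\Theta_1)\to1$ and $q_n(\Theta_2)\to1$ has positive probability. For every $\chi>0$, there are two priors such that, with probability at least $1-\chi$, agents who start from them and see the same data satisfy $q_n(\Theta_1)\to1$ and $q'_n(\Theta_2)\to1$.*

**Corollary 2 (no ergodic theorem).** *For every $\gamma\in(0,1)$, there is a non-empty open set of problems in which, from every prior, the occupation measure fails to converge with positive probability. For suitable priors this probability is arbitrarily close to one.*

BFR state in their introduction that the occupation measure converges when the weight is constant. Corollary 2 shows that it need not. Their Theorem 3 is unaffected, since it concerns limit points and lets $\gamma\to0$ in a fixed problem.

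Theorem 1 follows from a result about games. Let $\Theta=[K]\times I$, where $[K]=\{1,\dots,K\}$. We call the first coordinate of a candidate its *block* and the second its *label*. Let $z_n\in\Delta(I)$ be the marginal of $q_n$ on labels. For $u\in\mathbb R^I$, write $\|u\|=\max_iu_i-\min_iu_i$, so that $\|\log z-\log z'\|$ is the largest discrepancy in log-odds. Let $\mathcal Q(L)$ be the set of full-support beliefs with $q(a\mid i)\ge1/L$ for all $(a,i)$. Every prior belongs to some $\mathcal Q(L)$.

**Theorem 2.** *Fix $\gamma\in(0,1)$. There is an integer $K$ such that, for every finite set $I$, every matrix $A\in\mathbb R^{I\times I}$ and every $\varepsilon>0$, there are $c>0$, a finite set $X$, and a non-empty open set of problems with $\Theta=[K]\times I$, in each of which the following hold.*

*(a) For all $L$ and $\chi>0$, there is $R<\infty$ such that, from every prior in $\mathcal Q(L)$, with probability at least $1-\chi$,*
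$$\Big\|\log z_n-\log z_0-c\sum_{t<n}Az_t\Big\|\le c\varepsilon n+R\quad\text{for all }n.\tag{1}$$

*(b) There is $L$ such that, from every prior and for every $u\in\mathbb R^I$, some finite string of observations leads to a belief in $\mathcal Q(L)$ whose marginal $z$ satisfies $\|\log z-u\|\le L$.*

Without its error term, (1) is the exponential-weights version of fictitious play in the symmetric game $A$. The agent behaves as if she were playing that game against her own past beliefs.

We now explain the construction. Most observations are *routine*. Each points to one block and says nothing about labels, so the masses of the blocks fluctuate and none dies out. The remaining observations are *probes*, each of which carries weak and correlated news about the labels in two blocks.

Probes exert two forces. A label loses from being popular in its own block, which is the familiar pull towards mixtures. It gains from being popular in the other block. Lemma 1 shows that the second force can be made stronger than the first, for every $\gamma\in(0,1)$. The surplus lets us cancel the first force and add an arbitrary payoff matrix. What remains of the second force makes the blocks imitate one another, so that they act as a single player.

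## 4 Discussion

### 4.1 Other Updating Rules

A *stationary rule* is a function $\Phi$, used in all problems as follows. After observing $x$, the agent multiplies $q(\theta)$ by
$$\Phi\big(p_\theta(x)/p_q(x),\,\Lambda\big),$$
where $\Lambda$ is the distribution of $p_{\theta'}(x)/p_q(x)$ when $\theta'$ is drawn from $q$. We require that $\Phi$ be positive and strictly increasing in its first argument, and that $\int\Phi(u,\Lambda)\Lambda(du)=1$. We also require that, in every problem, the next belief be continuous in the current one on the closed simplex.

Bayes' rule is $\Phi=u$, the rule (C-Bay) is $\Phi=1-\gamma+\gamma u$, and generalized Bayes rules are $\Phi\propto u^\alpha$ with $\alpha>0$. The class also contains rules whose reaction depends on the strength of the signal. It excludes rules that distort the prior or revert to a fixed reference belief.

A rule *outperforms Bayes' rule* in a problem if, from some prior,
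$$\limsup_n\frac1n\sum_{t<n}\mathbb E\,V(q_t)>\max_\theta V(\delta_\theta).$$
The right-hand side is the long-run accuracy of a Bayesian. A rule *merges opinions* in a problem if any two agents who use it on the same data satisfy
$$\frac1n\sum_{t<n}\mathbb E\,|p_{q_t}-p_{q'_t}|_1\to0.$$
This is much weaker than merging in the sense of Blackwell and Dubins (1962).

**Theorem 3.** *Bayes' rule merges opinions in every problem. A stationary rule that outperforms Bayes' rule in some problem fails to merge opinions in some problem.*

To outperform a Bayesian, an agent must remain in doubt. Now give her two such problems at once, with each observation bearing on only one of them. She never revises her view of how the two parameters are associated. Because she stays in doubt about both, this part of her prior keeps affecting her forecasts.

### 4.2 Market Selection

Let $\theta$ index traders with fixed beliefs $p_\theta$ and wealth shares $q(\theta)$. Each trader follows a fractional Kelly strategy: she spends the share $(1-\gamma)\pi(x)+\gamma p_\theta(x)$ of her wealth on the Arrow security for $x$, whose price is $\pi(x)$. Markets clear at $\pi=p_q$, and wealth shares evolve by (C-Bay); see Beygelzimer, Langford and Pennock (2012).

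Our results thus apply to a complete market with i.i.d. states and a common Kelly fraction. Wealth can follow any dynamics in the sense of Theorem 1. By Corollary 1, beliefs and the truth do not determine who survives, even generically.

### 4.3 Scope

Theorem 1 does not require the candidates to be far from the truth. Add an observation that has probability $1-\iota$ under $p^*$ and under every candidate, and multiply all other probabilities by $\iota$. This puts every candidate within $\iota$ of $p^*$ in total variation. The proof is unchanged, except that $c$ becomes $\iota c$.

The results have three limits. The problems we construct depend on $\gamma$ and are large, so they do not show that complex dynamics are typical. The motion in Theorem 1 takes place in logarithmic time. Finally, Theorem 3 produces one problem rather than an open set of them; we prove robustness only for (C-Bay).

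## 5 Literature

Epstein, Noor and Sandroni (2010) show that underreacting agents learn a correctly specified model. Under misspecification, Massari (2026) shows that an underreacting trader never loses all her wealth to a Bayesian, and gives conditions under which the Bayesian loses all of his. Bottazzi, Giachini and Ottaviani (2023) compare further learning rules in such markets. Dindo and Massari (2020) obtain related accuracy results for prices. In statistics, (C-Bay) with vanishing weights is the recursion of Newton (2002), whose limit under misspecification is studied by Martin and Tokdar (2009). In online learning it is the Soft-Bayes algorithm of Orseau, Lattimore and Legg (2017). These papers give convergence theorems and accuracy guarantees, all of which are consistent with our results.

Bottazzi and Giachini (2019a) derive survival conditions for two fractional Kelly traders. Bottazzi and Giachini (2019b) show that luck can decide between two bettors who use more general strategies. In Corollary 1, all traders use the same fractional Kelly rule.

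Misspecified Bayesians can cycle when their actions affect their data (Nyarko, 1991; Esponda, Pouzo and Yamamoto, 2021). Theorem 2 shows that conservatism creates comparable feedback without actions. Non-convergent time averages are familiar in games (Gaunersdorfer and Hofbauer, 1995). Andrade, Frongillo and Piliouras (2021) show that replicator dynamics in matrix games approximate arbitrary flows. Our main task is the preceding step, which is to obtain an arbitrary game from passive learning.

We borrow three tools. Definition 1 is modeled on the pseudo-trajectories of Benaïm (1999). The use of invariant measures with non-positive growth rates follows Benaïm and Schreiber (2019) and BFR. The proof of Theorem 3 uses the invariance of odds ratios under row and column scaling, familiar from iterative proportional fitting.

## 6 Proofs

### 6.1 Proof of Theorem 2

The proof has five steps. We choose $K$, construct a reference problem, and compute the drift of the beliefs within each block. We then pass from drifts to sample paths, in all nearby problems, and show that the blocks stay together. Part (b) is proved last.

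Throughout, $r=1-\gamma$, $k=|I|$ and $\varepsilon_1=\varepsilon/(16k+22)$. Vectors in $\mathbb R^I$ that differ by a constant vector are at distance zero for $\|\cdot\|$.

**Step 1: the number of blocks.** Let $b_0,b_1,\dots$ be i.i.d. uniform on $[K]$, and let $\nu$ be the law of
$$M=\sum_{t\ge0}\gamma r^t\delta_{b_t}\in\Delta([K]).$$
Set $\beta_1=r$, $\beta_2=1$, and $\beta_a=1/K$ for $a\ge3$. For $a,b\in\{1,2\}$, define
$$D_a(m)=r\,m\cdot\beta+\gamma\beta_a,\qquad \kappa_{ab}=\gamma r\beta_a\beta_b\,\mathbb E\left[\frac{M_b}{D_a(M)^2}\right].$$

**Lemma 1.** *For $K$ large enough, $\kappa_{12}>\kappa_{21}$ and $\kappa_{12}+\kappa_{21}>\kappa_{11}+\kappa_{22}$.*

*Proof.* We have
$$K\,\mathbb E[M_b/D_a^2]=\sum_{t\ge0}\gamma r^t\,\mathbb E[D_a^{-2}\mid b_t=b].$$
Given $b_t=b$, the non-negative variable $M_1+M_2-\gamma r^t$ has mean at most $2/K$. Hence $M\cdot\beta\to\gamma r^t\beta_b$ in probability as $K\to\infty$. Since $D_a\ge\gamma r$, dominated convergence gives
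$$K\kappa_{ab}\to\sum_{t\ge1}\zeta(r^t\beta_b/\beta_a),\qquad \zeta(y)=\frac y{(1+y)^2}.$$
Let $S_0=\sum_{t\ge1}\zeta(r^t)$. Then $K\kappa_{11}$ and $K\kappa_{22}$ tend to $S_0$, while $K\kappa_{12}\to S_0+1/4$ and $K\kappa_{21}\to S_0-\zeta(r)$. Finally, $0<\zeta(r)<1/4$. ∎

Fix such a $K$.

**Step 2: the reference problem.** Let
$$\lambda=\frac{\kappa_{11}+\kappa_{22}}{\kappa_{12}+\kappa_{21}}\in(0,1),\qquad B=\frac{\kappa_{12}A-\kappa_{21}A^\top}{\kappa_{12}^2-\kappa_{21}^2},\qquad g=\frac{\kappa_{11}+\kappa_{22}}\delta.$$
Here $\delta>0$ is so small that $gK\ge4k^2\max_{i,j}|A_{ij}|$ and $\delta|v^\top Bv'|<1-\lambda$ for all $v,v'\in\{\pm1\}^I$. Define a full-support distribution on pairs of sign vectors by
$$\mu(v,v')=\lambda2^{-k}\mathbf 1_{\{v=v'\}}+4^{-k}\big(1-\lambda+\delta\,v^\top Bv'\big).$$
Both marginals of $\mu$ are uniform, and $C:=\mathbb E_\mu[vv'^\top]=\lambda\,\mathrm{Id}+\delta B$. Therefore
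$$\kappa_{12}C+\kappa_{21}C^\top=\delta\,(g\,\mathrm{Id}+A).\tag{2}$$

The problem has parameters $\eta,\rho,\tau\in(0,1/2)$, chosen below. We specify each observation $x$ by its true probability and a vector $(\ell_\theta(x))_\theta$.

- A *routine* observation is a block $b\in[K]$. Its true probability is $(1-\rho)/K$. We set $\ell_{(a,i)}=1$ if $a=b$, and $\ell_{(a,i)}=\tau$ otherwise.
- A *probe* is a tuple $(a,b,v,v')$ with $a\ne b$. Its true probability is $\rho\,\mu(v,v')/(K(K-1))$. We set $\ell_{(a,i)}=r(1+\eta v_i)$ and $\ell_{(b,i)}=1-\eta v'_i$, and $\ell_\theta=1/K$ in all other blocks.

The sum $Z=\sum_xp^*(x)\ell_\theta(x)$ does not depend on $\theta$, because the blocks are treated symmetrically and $v,v'$ have mean zero. So $p_\theta(x)=p^*(x)\ell_\theta(x)/Z$ defines a problem, in which
$$\phi_\theta=\frac{r\,q\cdot\ell+\gamma\ell_\theta}{q\cdot\ell}.$$

**Step 3: the drift.** Write $q(a,i)=m_az^a_i$. The state $s=(m,z^1,\dots,z^K)$ lies in the compact set $\Sigma=\Delta([K])\times\Delta(I)^K$. In any problem on $(X,\Theta)$, an observation multiplies $m_a$ by $\phi^a=\sum_iz_i^a\phi_{(a,i)}\ge r$, and multiplies $z_i^a$ by $\phi_{(a,i)}/\phi^a$. These formulas define a Markov chain on all of $\Sigma$. Let $P$ be its transition operator, and set
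$$G_a(s)=\sum_xp^*(x)\log\phi^a(s,x),\qquad H^a_i(s)=\sum_xp^*(x)\log\phi_{(a,i)}(s,x).$$
Thus $G_a$ is the expected increment of $\log m_a$, and $H^a$ is that of $\log z^a$ up to a constant vector. The functions $G_a$, $H^a$ and $Ph$, for continuous $h$, are jointly continuous in the state and the problem.

In the reference problem, routine observations leave each $z^a$ unchanged. Hence $H^a=\rho J^a$ up to a constant vector, where $J^a_i$ is the mean of $\log\phi_{(a,i)}$ conditional on a probe. The function $J^a$ does not depend on $\rho$ or $\tau$. For a function $h$ on $\Sigma$, let $\bar h$ be its integral over $m$ with respect to $\nu$. Define
$$F^a(s)=\frac1{K-1}\sum_{b\ne a}\big[Az^b+g(z^b-z^a)\big].$$

**Lemma 2.** *As $\eta\to0$, $\|\bar J^a-(\eta^2\delta/K)F^a\|=O(\eta^3)$, uniformly on $\Sigma$.*

*Proof.* Since $\nu$ is exchangeable, it suffices to study probes $(1,2,v,v')$. For these, $q\cdot\ell=m\cdot\beta+\eta S$, where
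$$S=rm_1\,v\cdot z^1-m_2\,v'\cdot z^2.$$
Up to terms that do not depend on $i$,
$$\log\phi_{(1,i)}=\log\big(D_1+\eta(rS+\gamma rv_i)\big),\qquad \log\phi_{(2,i)}=\log\big(D_2+\eta(rS-\gamma v'_i)\big).$$
In the other blocks, $\phi$ does not depend on $i$.

Expand to second order in $\eta$. The remainder is uniformly $O(\eta^3)$, because $D_a\ge\gamma r$ and $|S|\le1$. The first-order terms have mean zero under $\mu$. Since $v_i^2=v_i'^2=1$, only the cross term of each square depends on $i$. Moreover,
$$\mathbb E_\mu[vS]=rm_1z^1-m_2Cz^2,\qquad \mathbb E_\mu[v'S]=rm_1C^\top z^1-m_2z^2.$$
The mean contributions to blocks 1 and 2 are therefore
$$\frac{\eta^2\gamma r^2}{D_1^2}\big(m_2Cz^2-rm_1z^1\big)\qquad\text{and}\qquad\frac{\eta^2\gamma r}{D_2^2}\big(rm_1C^\top z^1-m_2z^2\big).$$
Their $\nu$-integrals are $\eta^2(\kappa_{12}Cz^2-\kappa_{11}z^1)$ and $\eta^2(\kappa_{21}C^\top z^1-\kappa_{22}z^2)$.

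Block $a$ plays each of the two roles against each $b\ne a$ with probability $1/(K(K-1))$. The total is
$$\frac{\eta^2}{K(K-1)}\sum_{b\ne a}\big[(\kappa_{12}C+\kappa_{21}C^\top)z^b-(\kappa_{11}+\kappa_{22})z^a\big],$$
which equals $(\eta^2\delta/K)F^a$ by (2). ∎

Call a probability measure $\pi$ on $\Sigma$ *balanced* if it is invariant for the reference problem and $\int G_a\,d\pi\le0$ for all $a$.

**Lemma 3.** *Fix $\eta$, a continuous $h$, and $\varepsilon'>0$. If $\rho$ and $\tau$ are small enough, every balanced $\pi$ satisfies $|\int(h-\bar h)\,d\pi|\le\varepsilon'$.*

*Proof.* Let $(\rho_j,\tau_j)\to0$, and let $\pi_j$ be corresponding balanced measures converging weakly to some $\pi$. By compactness, it suffices to show that $\int h\,d\pi=\int\bar h\,d\pi$.

Every observation gives $\phi^a\ge r$, and the routine observation $a$ gives $\phi^a\ge r+\gamma/(m_a+\tau_j)$. Since $\int G_a\,d\pi_j\le0$ and $\rho_j\le1/2$,
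$$\int\log\Big(1+\frac\gamma{r(m_a+\tau_j)}\Big)d\pi_j\le2K\log\frac1r.$$
Hence $\limsup_j\pi_j(\min_am_a<t)\to0$ as $t\to0$.

Let $P_0$ be the transition operator that leaves every $z^a$ fixed and sends $m$ to $rm+\gamma\delta_b$, with $b$ uniform. For continuous $h'$, we have $P_jh'\to P_0h'$ uniformly on each set $\{\min_am_a\ge t\}$. It follows that $\pi$ is invariant for $P_0$. Finally, $P_0^nh\to\bar h$ uniformly, by the definition of $\nu$. ∎

Let $c=\rho\eta^2\delta/K$. Write $z=\sum_am_az^a$ for the marginal on labels, and $\hat z=\frac1K\sum_az^a$. Let $\mathcal F$ be the finite family of functions
$$c^{-1}(H_i^a-H_j^a)-(F_i^a-F_j^a)\qquad\text{and}\qquad (A(z-\hat z))_i-(A(z-\hat z))_j,$$
computed in the reference problem. They do not depend on $\rho$ or $\tau$.

By Lemma 2 and $\mathbb EM_a=1/K$, we can fix $\eta$ so that $|\bar h|\le\varepsilon_1/2$ for all $h\in\mathcal F$. By Lemma 3, we can then fix $\rho$, and $\tau\le\gamma r^{2K}/8$, so that
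$$\Big|\int h\,d\pi\Big|\le\varepsilon_1\quad\text{for all }h\in\mathcal F\text{ and all balanced }\pi.\tag{3}$$
The reference problem is now fixed.

**Step 4: sample paths.**

**Lemma 4.** *Every problem in some neighborhood of the reference problem has the following property. For all $L$ and $\chi>0$, there is $R_1$ such that, from every prior in $\mathcal Q(L)$, with probability at least $1-\chi$, for all $n$ and $a$,*
$$\Big\|\log z_n^a-\log z_0^a-c\sum_{t<n}F^a(s_t)\Big\|\le4c\varepsilon_1n+R_1,\tag{4}$$
$$\Big\|c\sum_{t<n}A(z_t-\hat z_t)\Big\|\le2c\varepsilon_1n+R_1.\tag{5}$$

*Proof.* There are $\epsilon>0$ and finitely many continuous functions $h_l$ such that every probability measure $\pi$ with
$$\Big|\int(Ph_l-h_l)\,d\pi\Big|\le\epsilon\ \text{ for all }l,\qquad\int G_a\,d\pi\le\epsilon\ \text{ for all }a\tag{6}$$
satisfies $|\int h\,d\pi|\le2\varepsilon_1$ for all $h\in\mathcal F$. Otherwise, let $\epsilon\to0$ and let the $h_l$ exhaust a countable dense subset of $C(\Sigma)$. A weak limit of counterexamples would be balanced and would violate (3).

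Consider a nearby problem, whose objects we mark with a tilde. We require that $\tilde Ph_l$ and $\tilde G_a$ be uniformly within $\epsilon/2$ of $Ph_l$ and $G_a$, and that $\|\tilde H^a-H^a\|\le c\varepsilon_1$. In this problem, the following are martingales with bounded increments:
$$h_l(s_n)-h_l(s_0)-\sum_{t<n}(\tilde Ph_l-h_l)(s_t),\qquad \log\frac{m_{n,a}}{m_{0,a}}-\sum_{t<n}\tilde G_a(s_t),$$
$$\log\frac{z^a_{n,i}}{z^a_{n,j}}-\log\frac{z^a_{0,i}}{z^a_{0,j}}-\sum_{t<n}(\tilde H^a_i-\tilde H^a_j)(s_t).$$
By Azuma's inequality, there is $n_1$, independent of the prior, such that with probability at least $1-\chi$ all of them are at most $\min(\epsilon/4,c\varepsilon_1)\,n$ in absolute value for all $n\ge n_1$.

For priors in $\mathcal Q(L)$ we have $m_{0,a}\ge1/L$, so $\log(m_{n,a}/m_{0,a})\le\log L$. Enlarge $n_1$ so that $\log L$ and each $2\sup|h_l|$ are at most $\epsilon n_1/4$. On the above event, the measure $\frac1n\sum_{t<n}\delta_{s_t}$ then satisfies (6) for all $n\ge n_1$. So each $h\in\mathcal F$ has time average at most $2\varepsilon_1$ in absolute value.

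This gives (5) directly. Together with the third martingale and the bound on $\tilde H^a-H^a$, it also gives (4). Dates $n<n_1$ are covered by $R_1$, since increments are bounded. ∎

**Step 5: the blocks stay together.** We need a deterministic lemma. It says that transfers which never go far uphill cannot create large differences.

**Lemma 5.** *Let $Q\ge0$, $\omega>0$, $Y_0=0$ and $Y_{t+1}=Y_t+\omega e_t$, where each $e_t$ is a difference of two elements of $\Delta(I)$. Suppose that, for $t<n$, $e_{t,i}>0>e_{t,j}$ implies $Y_{t,i}-Y_{t,j}\le Q$. Then $\|Y_t\|\le k(Q+2\omega)$ for all $t\le n$.*

*Proof.* Let $\Gamma=Q/2+\omega$, and write $Y(E)=\sum_{i\in E}Y_i$. We claim that
$$Y_t(E)\le\Gamma\,|E|\,(k-|E|)\quad\text{for all }E\subseteq I.$$
Suppose that this holds at $t$ and fails at $t+1$ for a set $E$ of size $l$. Then $e_t(E)>0$, so there are $i\in E$ and $j\notin E$ with $e_{t,i}>0>e_{t,j}$. Also, $Y_t(E)>\Gamma l(k-l)-\omega$. Applying the claim at $t$ to $E\setminus\{i\}$ and $E\cup\{j\}$ gives
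$$Y_{t,i}>\Gamma(k-2l+1)-\omega,\qquad Y_{t,j}<\Gamma(k-2l-1)+\omega.$$
Thus $Y_{t,i}-Y_{t,j}>Q$, a contradiction.

Applied to singletons and their complements, the claim gives $|Y_{t,i}|\le\Gamma(k-1)$. ∎

*Proof of part (a).* We work on the event of Lemma 4. Fix blocks $a\ne b$, and set
$$d_t=\log z_t^a-\log z_t^b,\qquad e_t=z_t^a-z_t^b,\qquad \omega=\frac{cgK}{K-1},\qquad Y_n=\omega\sum_{t<n}e_t.$$
The definition of $F^a$ gives
$$F^a-F^b=-\frac{(gK\,\mathrm{Id}+A)(z^a-z^b)}{K-1}.$$
Since $\|d_0\|\le2\log L$, (4) implies that, for $t\le n$,
$$\Big\|d_t+Y_t+\frac{AY_t}{gK}\Big\|\le U_n:=8c\varepsilon_1n+2R_1+2\log L.$$

Let $y_n=\max_{t\le n}\|Y_t\|$. The coordinates of $Y_t$ sum to zero, so $\|AY_t\|\le2k\max|A_{ij}|\,\|Y_t\|$. By the choice of $\delta$,
$$\|d_t+Y_t\|\le Q:=U_n+\frac{y_n}{2k}\qquad(t\le n).$$
If $e_{t,i}>0>e_{t,j}$, then $d_{t,i}>0>d_{t,j}$, and hence $Y_{t,i}-Y_{t,j}\le Q$. Lemma 5 gives $y_n\le k(Q+2\omega)$, that is, $y_n\le2k(U_n+2\omega)$. Therefore
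$$\|d_n\|\le y_n+Q\le(2k+2)(U_n+2\omega).\tag{7}$$

The ratio $z_{n,i}/z_{n,j}$ lies between the smallest and the largest of the ratios $z^a_{n,i}/z^a_{n,j}$. So the right-hand side of (7) also bounds $\|\log z_n-\frac1K\sum_a\log z_n^a\|$.

Finally, $\frac1K\sum_aF^a=A\hat z$. Average (4) over $a$, add (5), and use the last bound at dates $n$ and $0$. The left-hand side of (1) is then at most $(16k+22)c\varepsilon_1n+R=c\varepsilon n+R$, where $R$ does not depend on the prior in $\mathcal Q(L)$. ∎

*Proof of part (b).* Call a *round* one probe followed by the routine observations $1,\dots,K$.

In all problems near the reference problem, the routine observation $a$ multiplies $m_a$ by at least $\gamma/(2(m_a+\tau))$. Every other observation multiplies it by at least $r$. A round therefore takes $m_a$ to at least
$$\frac{\gamma r^K}4\min\Big(1,\frac{r^Km_a}\tau\Big)\ge\min\Big(\frac{\gamma r^K}4,\,2m_a\Big).$$
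After enough rounds, $m_a\ge\gamma r^K/4$ for all $a$, whichever probes are used.

Let $y^a$ be the vector $\log z^a-u$ minus its mean over $I$, and let $|y|$ be the Euclidean norm of $(y^1,\dots,y^K)$. In each round, use a probe $(a,b,v,v')$ in which $a$ maximizes $|y^a|$, $v=-\operatorname{sign}(y^a)$ and $v'=\operatorname{sign}(y^b)$, with $\operatorname{sign}0=1$.

In the reference problem, this probe adds $\alpha_1v$ to $\log z^a$ and $-\alpha_2v'$ to $\log z^b$, up to constant vectors. Here $\alpha_1,\alpha_2\ge\alpha_*$ for some $\alpha_*>0$ that does not depend on the state. Nothing else in the round moves $y$. So the change $\Delta y$ over the round is bounded and satisfies $y\cdot\Delta y\le-\alpha_*|y|/\sqrt K$. By uniform continuity on $\Sigma$, the same holds with $\alpha_*/2$ in all nearby problems.

Consequently $|y|^2$ falls by at least one per round as long as $|y|$ exceeds a fixed constant. Eventually $|y|$ stays below a constant that depends neither on the prior nor on $u$. Together with the lower bound on $m$, this bounds $\|\log z-u\|$ from above and $q(a\mid i)=m_az_i^a/z_i$ from below. ∎

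### 6.2 Proof of Theorem 1

Let $\psi(w)=w+f(w)$. Choose a closed ball $W$, centered at the origin, that contains the support of $f$ and satisfies $\psi(W)\subseteq W$. For a small $\alpha>0$, let $I\subset W$ be a finite set such that every point of $W$ is within $\alpha$ of $I$. Apply Theorem 2, with accuracy $\alpha^2$, to
$$A_{ij}=i\cdot\psi(j)-\tfrac12|i|^2,$$
and set $\xi(a,i)=i$.

For $y\in W$ and $N\ge1$, define
$$\bar w_n=\frac{Ny+\sum_{t<n}\sum_jz_{t,j}\,\psi(j)}{n+N}\in W,\qquad u_{n,i}=-\frac c2(n+N)\,|i-\bar w_n|^2.$$
Expanding the square shows that $u_n-u_0=c\sum_{t<n}Az_t$ up to a constant vector. Thus (1) implies
$$\|\log z_n-u_n\|\le c\alpha^2n+R+\|\log z_0-u_0\|.\tag{8}$$

Choose $N_*\ge\max(1/\varepsilon,1/\alpha)$ with $|I|\operatorname{diam}(W)\,e^{-2c\alpha^2N_*}\le\alpha$. Call the date $n$ *good* if $n+N\ge N_*$ and $\|\log z_n-u_n\|\le2c\alpha^2(n+N)$.

At a good date, compare a label $i$ such that $|i-\bar w_n|>3\alpha$ with the label nearest to $\bar w_n$. This gives $z_{n,i}\le e^{-2c\alpha^2(n+N)}$. Hence $\sum_iz_{n,i}|i-\bar w_n|\le4\alpha$. It follows that $|w_n-\bar w_n|\le4\alpha$ and
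$$\bar w_{n+1}=\bar w_n+\frac{f(\bar w_n)+\mathrm{err}_n}{n+N+1},\qquad|\mathrm{err}_n|\le4(1+\operatorname{Lip}f)\,\alpha.$$

Suppose that all dates from $n_0$ on are good. The last display is then a perturbed Euler scheme for $f$, with steps at most $\alpha$. The sum of its steps from $n$ to $n'$ differs by $O(\alpha)$ from $\sigma_{n'}-\sigma_n$, where $\sigma_n=\log\frac{n+N}{n_0+N}$. By Gronwall's inequality, on every window of length at most $T$,
$$|w_{n'}-\Psi_{\sigma_{n'}-\sigma_n}(w_n)|\le C_1\alpha,$$
where $C_1$ depends only on $f$ and $T$. Also, the mass of the labels farther than $7\alpha$ from $w_n$ tends to zero. So if we choose $\alpha\le\varepsilon/\max(7,C_1)$, beliefs shadow $f$ from $\bar w_{n_0}$.

For (i), take $y=0$ and $N=1$. Since $\chi$ is arbitrary in Theorem 2(a), (8) holds almost surely for some finite $R$. All large dates are then good.

For (ii) and (iii), take $L$ from Theorem 2(b), and $R$ from Theorem 2(a) for this $L$ and $\chi$. Let $N\ge\max\big(N_*,(R+L)/(c\alpha^2)\big)$. Start from any belief in $\mathcal Q(L)$ with $\|\log z_0-u_0\|\le L$. By (8), all dates are good with probability at least $1-\chi$, and $\bar w_0=y$. By Theorem 2(b), such a belief exists and one is reached with positive probability from every prior. The Markov property completes the proof. ∎

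### 6.3 Proof of Corollary 1

Apply Theorem 2 with $I=\{1,2\}$, $A=\mathrm{Id}$ and $\varepsilon=1/4$. Let $\Theta_i=[K]\times\{i\}$ and $l_n=\log(z_{n,1}/z_{n,2})$. Inequality (1) gives
$$l_n\ge l_0-R+c\sum_{t<n}\big(z_{t,1}-z_{t,2}-\tfrac14\big).$$
If $l_0\ge R+\log3$, induction shows that $z_{t,1}-z_{t,2}\ge1/2$ for all $t$, and so $l_n\ge cn/4$. The case $l_0\le-R-\log3$ is symmetric.

By Theorem 2(b), beliefs of both kinds in a fixed $\mathcal Q(L)$ can be reached from every prior. This proves the first claim. Taking two such beliefs as priors, with $\chi/2$ in Theorem 2(a), proves the second. ∎

### 6.4 Proof of Corollary 2

Apply Theorem 1 in the plane, with $f(w)=(1-|w|)w+(-w_2,w_1)$ for $|w|\le2$. Take $y=(1,0)$, $T=4$ and $\varepsilon$ small. Near the unit circle, the flow rotates at unit speed, and it at least halves the distance to the circle in time $3$.

Suppose that beliefs shadow $f$ from $y$. The steps of the clock are at most $\varepsilon$, so we can choose dates $n_0<n_1<\cdots$ whose successive clock differences lie in $[\pi-\varepsilon,\pi]$. By induction, $|w_{n_j}|=1+O(\varepsilon)$ and $w_{n_{j+1}}=-w_{n_j}+O(\varepsilon)$, with absolute constants.

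For large $j$, the clock advances by $O(\varepsilon)$ on the window $n_j\le n\le(1+\varepsilon)n_j$. The average of $w_n$ over this window is therefore $w_{n_j}+O(\varepsilon)$. Successive window averages are at distance $2-O(\varepsilon)$ from each other. They would converge if the occupation measure did. ∎

### 6.5 Proof of Theorem 3

Consider Bayes' rule first. If $p_\theta\ne p_{\theta'}$, their log-likelihood ratio is a random walk with non-degenerate steps, so its absolute value tends to infinity in probability. With probability tending to one, some distribution in the model thus has an arbitrarily larger likelihood than every other. Both agents then put almost all their weight on it, so opinions merge.

Now suppose that a stationary rule outperforms Bayes' rule in some problem, from the prior $q_0$.

**Step 1: the agent remains in doubt.** By Taylor's formula, $V(q)-\sum_\theta q(\theta)V(\delta_\theta)$ is at most a constant times $\sum_x\operatorname{Var}_q(p_\theta(x))$. So there is an observation $x^\circ$ such that, with $\ell(\theta)=p_\theta(x^\circ)$ and $a_t=\mathbb E\operatorname{Var}_{q_t}(\ell)$,
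$$\limsup_n\frac1n\sum_{t<n}a_t>0.\tag{9}$$

**Step 2: a doubled problem.** The parameters are pairs $(\theta_1,\theta_2)\in\Theta^2$, and the observations are pairs $(j,x)\in\{1,2\}\times X$. The true probability of $(j,x)$ is $p^*(x)/2$, and its probability under $(\theta_1,\theta_2)$ is $p_{\theta_j}(x)/2$. After $(j,x)$, the rule multiplies the belief by a function of $\theta_j$ alone, and updates the $j$-th marginal as in the original problem.

The first agent has the prior $q_0\otimes q_0$, so her beliefs $Q_n$ remain in the compact set $\mathcal A$ of product measures. The second has a prior proportional to $q_0(\theta_1)q_0(\theta_2)e^{\ell(\theta_1)\ell(\theta_2)}$. Her beliefs $Q'_n$ remain in the compact set
$$\mathcal B=\big\{Q'\propto\mu_1(\theta_1)\mu_2(\theta_2)e^{\ell(\theta_1)\ell(\theta_2)}:\ \mu_1,\mu_2\in\Delta(\Theta)\big\}.$$

Let $v(Q)=\operatorname{Var}_Q(\ell(\theta_1))\operatorname{Var}_Q(\ell(\theta_2))$. Conditional on the indices $j$, the two marginals of $Q_n$ are independent copies of the original process, each run for its own number of observations. Therefore
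$$\sum_{t<2n}\mathbb E\,v(Q_t)\ge\sum_{i,l<n}\binom{i+l}i2^{-i-l}a_ia_l=2\int_0^\infty\Big(\sum_{i<n}a_i\frac{e^{-s}s^i}{i!}\Big)^2ds\ge\frac1{4n}\Big(\sum_{i<n}a_i\Big)^2.$$
The last step applies the Cauchy–Schwarz inequality on $[0,2n]$. It also uses $\int_0^{2n}e^{-s}s^i/i!\,ds\ge1/2$ for $i<n$, which follows from Markov's inequality. By (9),
$$\limsup_n\frac1n\sum_{t<n}\mathbb E\,v(Q_t)>0.\tag{10}$$

**Step 3: the agents react differently.** Let $\Delta_{jl}(Q)$ be the change in $\mathbb E_Q\,\ell(\theta_l)$ caused by the observation $(j,x^\circ)$. It is continuous in $Q$. It equals the covariance under $Q$ between $\ell(\theta_l)$ and a strictly increasing function of $\ell(\theta_j)$. In particular, $\Delta_{jj}(Q)>0$ if and only if $\ell(\theta_j)$ is not constant under $Q$.

Let $Q\in\mathcal A$ satisfy $v(Q)>0$. Then $\Delta_{11}(Q)>0$, $\Delta_{22}(Q)>0$ and $\Delta_{12}(Q)=0$. Suppose that $Q'\in\mathcal B$ has the same values of $\Delta_{11}$ and $\Delta_{22}$. Neither $\ell(\theta_1)$ nor $\ell(\theta_2)$ is then constant under $Q'$. The conditional law of $\theta_2$ given $\theta_1$ is an exponential tilt of $\mu_2$, so the conditional mean of $\ell(\theta_2)$ is strictly increasing in $\ell(\theta_1)$. Hence $\Delta_{12}(Q')>0$.

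The continuous function $\mathcal D(Q,Q')=\sum_{j,l}|\Delta_{jl}(Q)-\Delta_{jl}(Q')|$ is thus positive on $\mathcal A\times\mathcal B$ wherever $v(Q)>0$. By compactness, for every $\epsilon>0$ there is $C_\epsilon$ such that
$$v(Q)\le\epsilon+C_\epsilon\,\mathcal D(Q,Q')\quad\text{on }\mathcal A\times\mathcal B.\tag{11}$$

**Step 4: conclusion.** Let $\mathrm{gap}_t=|p_{Q_t}-p_{Q'_t}|_1$. The forecast probability of $(l,x^\circ)$ is $\frac12\mathbb E_Q\,\ell(\theta_l)$, and the observation $(j,x^\circ)$ arrives with probability $p^*(x^\circ)/2$. Therefore
$$\mathbb E\,|\Delta_{jl}(Q_t)-\Delta_{jl}(Q'_t)|\le2\,\mathbb E\,\mathrm{gap}_t+\frac4{p^*(x^\circ)}\,\mathbb E\,\mathrm{gap}_{t+1}.$$
If opinions merged, the time averages of $\mathbb E\,\mathcal D(Q_t,Q'_t)$ would tend to zero. By (11), so would those of $\mathbb E\,v(Q_t)$. This contradicts (10). ∎
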